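# τ-tilting reduction by one cokernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Jasso's τ-tilting reduction theorem, including his formulas for the bijection and its inverse. The usual proof lifts torsion classes, shows that the lifts are functorially finite, and then determines their Ext-projectives. We lift τ-rigid modules instead. The lift is one explicit cokernel, and it replaces all three steps.

## 1. The theorem

Let $A$ be a finite dimensional algebra over a field, and $\operatorname{mod}A$ the category of finite dimensional right modules. We use the following notation.

- $\operatorname{Fac}X$ consists of the quotients of the modules $X^n$, and $\operatorname{add}X$ of their direct summands.
- $\mathcal X*\mathcal Y$ consists of the modules that have a submodule in $\mathcal X$ with quotient in $\mathcal Y$.
- For a torsion class $\mathcal S$, the module $P(\mathcal S)$ is the sum of one copy of each indecomposable $X\in\mathcal S$ with $\operatorname{Ext}^1(X,\mathcal S)=0$.
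- $\operatorname{s\tau\text{-}tilt}A$ is the set of isomorphism classes of basic support τ-tilting modules [AIR]. It is ordered by $M\le M'$ if $\operatorname{Fac}M\subseteq\operatorname{Fac}M'$.

Fix a basic τ-rigid module $U$, so $\operatorname{Hom}(U,\tau U)=0$. Let $\operatorname{s\tau\text{-}tilt}_UA$ consist of those $M\in\operatorname{s\tau\text{-}tilt}A$ that have $U$ as a direct summand. Put
$$\mathcal T=\{X:\operatorname{Hom}(X,\tau U)=0\},\qquad \mathcal W=\{X\in\mathcal T:\operatorname{Hom}(U,X)=0\}.$$
Let $T=P(\mathcal T)$ be the Bongartz completion of $U$. Let $B=\operatorname{End}_A(T)$, let $e\in B$ be a projection onto the summand $U$, and put
$$C=B/BeB,\qquad F=\operatorname{Hom}_A(T,-),\qquad G=-\otimes_BT.$$
For $X\in\operatorname{mod}A$, let $tX$ be the sum of the images of all maps $U\to X$, and put $\overline X=X/tX$. This defines an additive functor, written $g\mapsto\bar g$ on maps.

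**Theorem** (Jasso [J, Theorems 1.1, 3.8 and 3.15]).

1. *$F$ and $G$ restrict to mutually quasi-inverse exact equivalences between $\mathcal W$ and $\operatorname{mod}C$.*
2. *The map $M\mapsto F\overline M$ is an isomorphism of posets*
$$\operatorname{s\tau\text{-}tilt}_UA\longrightarrow\operatorname{s\tau\text{-}tilt}C,$$
*with inverse $N\mapsto P\big((\operatorname{Fac}U)*G(\operatorname{Fac}N)\big)$. Its domain is the interval $[P(\operatorname{Fac}U),T]$ of $\operatorname{s\tau\text{-}tilt}A$.*

### Previous proofs

Jasso proves (1) using the Brenner–Butler theorem and Auslander–Reiten duality. He then proves (2) in three steps.

- **(I)** Torsion classes between $\operatorname{Fac}U$ and $\mathcal T$ correspond to torsion classes of $\mathcal W$.
- **(II)** This correspondence preserves functorial finiteness in both directions. This uses the theorem that $\mathcal X*\mathcal Y$ is covariantly finite when $\mathcal X$ and $\mathcal Y$ are.
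- **(III)** Every Ext-projective of the reduced torsion class lies in $\operatorname{add}\overline M$. This uses $\operatorname{add}M$-resolutions from tilting theory.

Later work clarified parts of this argument. The category $\mathcal W$ is wide [BST, DIRRT], which makes Morita theory available for (1). Asai and Pfeifer [AP, Theorem 4.2] gave a short proof of (I) for all wide intervals. The simplest complete proof that I can assemble from the literature combines these improvements with (II) and (III).

Another route passes to two-term silting objects [IJY] and applies silting reduction, in triangulated [IYa] or extriangulated [PZ, Bø] form. It needs that theory, as well as a comparison to recover the formula $F\overline M$. Buan and Marsh [BM1, BM2] extended the bijection to τ-rigid pairs, building on Jasso's work.

### What is new

The contribution is a proof of (2) that **uses none of (I), (II) and (III)**. They are replaced by Lemma 4, which lifts a τ-rigid $C$-module to the cokernel of an explicit map $T_1\to T_0\oplus U^n$ with $T_0,T_1\in\operatorname{add}T$.

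We never verify that a subcategory is a torsion class or is functorially finite, and we never count summands. The proof stays within module categories and quotes only the four facts in Section 2. It also shows that $F\overline M$ is basic. Statement (I) is recovered afterwards, in Section 4.

Lemmas 1–3 are essentially known, and we prove them in full. Lemma 1(a) is the wideness result just mentioned. The computations in Lemmas 2(b) and 3(a) occur in the proofs of [J, Propositions 3.14 and 4.15], the latter through the Wakamatsu-type lemma [AIR, Lemma 2.6]. For Lemma 2(c), compare [BM1]. The cokernel in Lemma 4 is modelled on the construction of cones in the subfactor triangulated categories of Iyama and Yoshino [IYo].

## 2. Standard facts

The following facts predate [J]. The first three are also used there, over an arbitrary field. We apply (S1) and (S2) to both $A$ and $C$.

**(S1)** [AS, Proposition 5.8], [AIR, Proposition 2.4]. Let $P_1\xrightarrow{\sigma}P_0\to X\to0$ be a minimal projective presentation. For a module $Y$, the following are equivalent:

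- $\operatorname{Hom}(Y,\tau X)=0$;
- $\operatorname{Ext}^1(X,\operatorname{Fac}Y)=0$;
- every map $P_1\to Y$ factors through $\sigma$.

**(S2)** [AS, Theorem 5.10], [AIR, Theorem 2.7]. If $X$ is τ-rigid, then $\operatorname{Fac}X$ is a torsion class, and $M=P(\operatorname{Fac}X)$ is support τ-tilting with $X\in\operatorname{add}M$ and $\operatorname{Fac}M=\operatorname{Fac}X$. Every basic support τ-tilting module $M$ is τ-rigid and isomorphic to $P(\operatorname{Fac}M)$.

**(S3)** [AIR, Theorem 2.10]. $\mathcal T$ is a torsion class, $T\in\operatorname{s\tau\text{-}tilt}_UA$, and $\operatorname{Fac}T=\mathcal T$.

**(S4)** (Morita.) Let $\mathcal A\subseteq\operatorname{mod}A$ be a full additive subcategory closed under kernels and cokernels. Let $Q$ be a projective object of $\mathcal A$ with $\mathcal A\subseteq\operatorname{Fac}Q$. Then $\operatorname{Hom}(Q,-)$ and $-\otimes_{\operatorname{End}Q}Q$ are quasi-inverse equivalences between $\mathcal A$ and $\operatorname{mod}\operatorname{End}Q$.

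(For (S4): both functors are right exact, and the unit and counit are invertible on $\operatorname{End}Q$ and $Q$. By taking presentations, they are invertible everywhere.)

## 3. The proof

Since $\operatorname{Fac}U$ is a torsion class, $\operatorname{Hom}(U,\overline X)=0$ for every $X$. So the functor $X\mapsto\overline X$ sends $\mathcal T$ to $\mathcal W$. It kills $U$, fixes $\mathcal W$ and preserves surjections. Moreover,
$$\operatorname{Hom}(\overline X,Z)=\operatorname{Hom}(X,Z)\quad\text{whenever }\operatorname{Hom}(U,Z)=0.\tag{$*$}$$
For $N\in\mathcal W$, write $\operatorname{Fac}_{\mathcal W}N=\mathcal W\cap\operatorname{Fac}N$. Fix a minimal projective presentation $P_1\xrightarrow{\sigma}P_0\to U\to0$.

**Lemma 1.**

(a) *$\mathcal W$ is closed under kernels, cokernels and extensions.*

(b) *If $X\to Y\to Z\to0$ is exact with terms in $\mathcal T$, then $\overline X\to\overline Y\to\overline Z\to0$ is exact.*

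*Proof.* (a) The map $\operatorname{Hom}(\sigma,X)$ has kernel $\operatorname{Hom}(U,X)$. By (S1), it is surjective exactly when $X\in\mathcal T$. Thus $\mathcal W$ consists of the modules on which $\operatorname{Hom}(\sigma,-)$ is invertible. This is a natural transformation between exact functors, so the five lemma gives (a).

(b) Apply $\operatorname{Hom}(-,V)$ for $V\in\mathcal W$ and use $(*)$. This shows that $\overline Z$ is the cokernel of $\overline X\to\overline Y$ in $\mathcal W$. By (a), it is also the cokernel in $\operatorname{mod}A$. ∎

**Lemma 2.** *Let $M\in\operatorname{s\tau\text{-}tilt}_UA$. Then $\overline M\in\mathcal W$, and the following hold.*

(a) *$\operatorname{Fac}_{\mathcal W}\overline M=\mathcal W\cap\operatorname{Fac}M$ and $\operatorname{Fac}M=(\operatorname{Fac}U)*\operatorname{Fac}_{\mathcal W}\overline M$.*

(b) *$\operatorname{Ext}^1(\overline M,\operatorname{Fac}_{\mathcal W}\overline M)=0$.*

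(c) *For $M'\in\operatorname{add}M$ and any $X$, every map $\overline{M'}\to\overline X$ equals $\bar g$ for some $g:M'\to X$. If $M'$ is indecomposable, then $\overline{M'}$ is indecomposable or zero. The module $\overline M$ is basic.*

*Proof.* Since $M$ is τ-rigid with summand $U$, we have $\operatorname{Fac}U\subseteq\operatorname{Fac}M\subseteq\mathcal T$ and $\operatorname{Ext}^1(M,\operatorname{Fac}M)=0$. In particular $\overline M\in\mathcal W$.

(a) The first equality follows from $(*)$. In the second, "$\subseteq$" follows from the sequence $0\to tX\to X\to\overline X\to0$. The inclusion "$\supseteq$" holds because $\operatorname{Fac}M$ is closed under extensions.

(b) For $Z\in\mathcal W\cap\operatorname{Fac}M$, there is an exact sequence
$$0=\operatorname{Hom}(tM,Z)\to\operatorname{Ext}^1(\overline M,Z)\to\operatorname{Ext}^1(M,Z)=0.$$

(c) The composite $M'\to\overline{M'}\to\overline X$ lifts to $X$, because $\operatorname{Ext}^1(M',tX)=0$. Hence $\operatorname{End}\overline{M'}$ is a quotient algebra of $\operatorname{End}M'$. A quotient of a local algebra is local or zero. A module is basic exactly when its endomorphism algebra modulo the radical is a product of division rings, and this property also passes to quotients. ∎

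**Lemma 3.**

(a) *A map $g:T'\to X$ with $T'\in\operatorname{add}T$ satisfies $\bar g=0$ if and only if it factors through some $U^n$.*

(b) *$\overline T$ is a projective generator of $\mathcal W$, and part (1) of the Theorem holds.*

*Proof.* (a) "If" holds because $\overline U=0$. Conversely, suppose $\bar g=0$, so that $g$ has image in $tX$. A basis of $\operatorname{Hom}(U,X)$ gives an exact sequence
$$0\to K\to U^n\xrightarrow{p}tX\to0$$
with $\operatorname{Hom}(U,p)$ surjective. The snake lemma for $\operatorname{Hom}(\sigma,-)$ gives an exact sequence
$$\operatorname{Hom}(U,U^n)\twoheadrightarrow\operatorname{Hom}(U,tX)\to\operatorname{Coker}\operatorname{Hom}(\sigma,K)\to\operatorname{Coker}\operatorname{Hom}(\sigma,U^n)=0.$$
So $K\in\mathcal T$ by (S1). Hence $\operatorname{Ext}^1(T',K)=0$, and $g$ factors through $p$.

(b) By (S3) and Lemma 2(a),(b) with $M=T$, the module $\overline T$ is a projective generator of $\mathcal W$. The homomorphism $B\to\operatorname{End}\overline T$ is surjective by Lemma 2(c), and its kernel is $BeB$ by (a). So $\operatorname{End}\overline T=C$.

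By (S4), $\operatorname{Hom}(\overline T,-)$ and $-\otimes_C\overline T$ are quasi-inverse equivalences of abelian categories, and hence exact. The first is $F$, by $(*)$. The second is $G$, because $\overline T=T/BeT=C\otimes_BT$. ∎

From now on we identify $\operatorname{mod}C$ with $\mathcal W$ through $F$. We call $N\in\mathcal W$ *τ-rigid in $\mathcal W$* if $FN$ is a τ-rigid $C$-module, and define $\operatorname{s\tau\text{-}tilt}\mathcal W$ likewise. By Lemma 1(a), $\operatorname{Ext}^1_C$ becomes $\operatorname{Ext}^1_A$, and $\operatorname{Fac}$ over $C$ becomes $\operatorname{Fac}_{\mathcal W}$.

**Lemma 4** (lifting). *If $N$ is τ-rigid in $\mathcal W$, there is an $A$-module $E$ such that $\overline E\cong N$ and $U\oplus E$ is τ-rigid.*

*Proof.* The projectives of $\mathcal W$ form $\operatorname{add}\overline T$. By Lemma 2(c), a minimal projective presentation of $N$ in $\mathcal W$ therefore has the form
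$$\overline{T_1}\xrightarrow{\ \bar a\ }\overline{T_0}\to N\to0$$
for a map $a:T_1\to T_0$ in $\operatorname{add}T$. Let $u:T_1\to U^n$ have as its components a basis of $\operatorname{Hom}(T_1,U)$. Define $E$ by the exact sequence
$$T_1\xrightarrow{\ \alpha=\binom au\ }T_0\oplus U^n\longrightarrow E\longrightarrow0.$$
Then $E\in\mathcal T$, and $\overline E\cong N$ by Lemma 1(b).

Let $Y\in\operatorname{Fac}(U\oplus E)$. Then $Y\in\mathcal T$ and $\overline Y\in\operatorname{Fac}_{\mathcal W}N$. We claim that every map $g:T_1\to Y$ factors through $\alpha$.

Since $N$ is τ-rigid in $\mathcal W$, (S1) for $C$ shows that $\bar g$ factors through $\bar a$. By Lemma 2(c), we can write $\bar g=\bar h\bar a$ with $h:T_0\to Y$. By Lemma 3(a), $g-ha$ factors through a sum of copies of $U$, and hence through $u$. So $g=ha+h'u$ for some $h'$, which proves the claim.

Consequently every map $\operatorname{Im}\alpha\to Y$ extends to $T_0\oplus U^n$. The exact sequence
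$$\operatorname{Hom}(T_0\oplus U^n,Y)\twoheadrightarrow\operatorname{Hom}(\operatorname{Im}\alpha,Y)\to\operatorname{Ext}^1(E,Y)\to\operatorname{Ext}^1(T_0\oplus U^n,Y)=0$$
gives $\operatorname{Ext}^1(E,Y)=0$. Also $\operatorname{Ext}^1(U,Y)=0$, since $Y\in\mathcal T$. By (S1), $U\oplus E$ is τ-rigid. ∎

**Proof of part (2) of the Theorem.** For $M,M'\in\operatorname{s\tau\text{-}tilt}_UA$, Lemma 2(a) gives
$$M\le M'\iff\operatorname{Fac}_{\mathcal W}\overline M\subseteq\operatorname{Fac}_{\mathcal W}\overline{M'}.\tag{$**$}$$

*Every $N\in\operatorname{s\tau\text{-}tilt}\mathcal W$ has the form $\overline M$.* Take $E$ from Lemma 4 and put $M=P(\operatorname{Fac}(U\oplus E))$. By (S2),
$$M\in\operatorname{s\tau\text{-}tilt}_UA,\qquad E\in\operatorname{add}M,\qquad M\in\operatorname{Fac}(U\oplus E).$$
Hence $N\in\operatorname{add}\overline M$ and $\overline M\in\operatorname{Fac}_{\mathcal W}N$, so $\operatorname{Fac}_{\mathcal W}\overline M=\operatorname{Fac}_{\mathcal W}N$. By Lemma 2(b), $\overline M$ is Ext-projective in this class. So $\overline M\in\operatorname{add}N$, by (S2) for $C$. Both modules are basic, and therefore $\overline M\cong N$.

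*For every $M\in\operatorname{s\tau\text{-}tilt}_UA$, the module $\overline M$ lies in $\operatorname{s\tau\text{-}tilt}\mathcal W$.* By Lemma 2(b) and (S1), $\overline M$ is τ-rigid in $\mathcal W$. By (S2), $\operatorname{Fac}_{\mathcal W}\overline M=\operatorname{Fac}_{\mathcal W}N$ for some $N\in\operatorname{s\tau\text{-}tilt}\mathcal W$. We have just shown that $N\cong\overline{M'}$ for some $M'\in\operatorname{s\tau\text{-}tilt}_UA$. Then $(**)$ gives $M\cong M'$, so $\overline M\cong N$.

Thus $M\mapsto\overline M$ maps $\operatorname{s\tau\text{-}tilt}_UA$ onto $\operatorname{s\tau\text{-}tilt}\mathcal W$, and by $(**)$ it is an isomorphism of posets. By (S2) and Lemma 2(a),
$$M\cong P(\operatorname{Fac}M)=P\big((\operatorname{Fac}U)*\operatorname{Fac}_{\mathcal W}\overline M\big).$$
This is the stated formula for the inverse.

Finally, every $M\in\operatorname{s\tau\text{-}tilt}_UA$ satisfies $\operatorname{Fac}U\subseteq\operatorname{Fac}M\subseteq\mathcal T$. Conversely, if $M\in\operatorname{s\tau\text{-}tilt}A$ satisfies these inclusions, then $U$ is Ext-projective in $\operatorname{Fac}M$ and so is a summand of $M$. Hence $\operatorname{s\tau\text{-}tilt}_UA=[P(\operatorname{Fac}U),T]$. ∎

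## 4. Complements

**The component $u$ is needed.** Consider representations of $1\to3\leftarrow2$, with indecomposable projectives $P(i)$, injectives $I(i)$ and simples $S(i)$. Let $U=P(1)$. Then $T=A$, and $\mathcal W$ consists of the representations vanishing at vertex 1.

For $N=S(2)$, the map $a$ is the inclusion $P(3)\to P(2)$. Its cokernel $S(2)$ is not a valid lift, because $\operatorname{Ext}^1(S(2),U)\ne0$. Lemma 4 gives instead
$$E=\operatorname{Coker}\big(P(3)\to P(2)\oplus P(1)\big)=I(3).$$

**Arbitrary torsion classes.** We did not need statement (I), but it follows quickly from Lemma 1.

**Corollary** [J, Theorem 3.12]. *The maps $\mathcal S\mapsto\mathcal S\cap\mathcal W$ and $\mathcal G\mapsto(\operatorname{Fac}U)*\mathcal G$ are mutually inverse, order-preserving bijections between the torsion classes $\mathcal S$ with $\operatorname{Fac}U\subseteq\mathcal S\subseteq\mathcal T$ and the torsion classes $\mathcal G$ of $\mathcal W\simeq\operatorname{mod}C$.*

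*Proof.* By Lemma 1(a), $\mathcal S\cap\mathcal W$ is a torsion class of $\mathcal W$. As in Lemma 2(a), $\mathcal S=(\operatorname{Fac}U)*(\mathcal S\cap\mathcal W)$.

Conversely, let $\mathcal G$ be a torsion class of $\mathcal W$. A submodule of $X$ that lies in $\operatorname{Fac}U$ and has quotient in $\mathcal W$ must equal $tX$. Hence
$$(\operatorname{Fac}U)*\mathcal G=\{X\in\mathcal T:\overline X\in\mathcal G\}.$$
This class contains $\operatorname{Fac}U$ and meets $\mathcal W$ in $\mathcal G$. It is closed under quotients, because $X\mapsto\overline X$ preserves surjections. If $0\to X\to Y\to Z\to0$ is exact with $X$ and $Z$ in the class, then $Y\in\mathcal T$. By Lemma 1, $\overline Y$ is an extension in $\mathcal W$ of $\overline Z$ by a quotient of $\overline X$. So $\overline Y\in\mathcal G$, and the class is closed under extensions. ∎
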